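\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cayley}{\operatorname{Cay}}
\newcommand{\hgt}{\operatorname{ht}}

\title[Unimodular covers in arbitrary dimension]{Unimodular covers of parallelepipeds and Cayley sums in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct unimodular covers, in every dimension, for three classes of lattice polytopes: parallelepipeds and zonotopes whose edges have lattice length at least two, Cayley sums of two such zonotopes with nested normal fans, and parallelepipeds with arbitrary edges in two directions and edges of length at least $20$ in the others. In particular, $kP$ has a unimodular cover for every lattice parallelepiped $P$ and every integer $k\ge 2$. Codenotti and Santos treated parallelepipeds and Cayley sums of dimension three, and asked about parallelepipeds of higher dimension. The case $k=1$ of their question stays open.
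\end{abstract}

\maketitle

\section{Introduction}

A lattice simplex is \emph{unimodular} if its vertices are an affine basis of the lattice, and a lattice polytope has a \emph{unimodular cover} if it is a union of unimodular simplices. This condition is weaker than having a unimodular triangulation. It is stronger than the \emph{integer decomposition property} (IDP), which asks that each lattice point of $kP$ be a sum of $k$ lattice points of $P$; see \cite{BG99} and \cite[Section 1.2]{HPPS}.

Lattice parallelepipeds are the basic examples of IDP polytopes, and covering a polytope with them is a common way of proving that it is IDP, as in \cite{Beck}. Codenotti and Santos \cite[Theorem 1.2]{CS} showed that in dimension three they have unimodular covers. Their argument depends on there being only three pairs of facets, and they asked what happens beyond that:

\begin{question}[{\cite[Question 1.5]{CS}}]
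\label{q:CS}
Does every lattice parallelepiped, of any dimension, have a unimodular cover?
\end{question}

As Oertel and Wengiel \cite{OW} point out, a positive answer would also settle a variant of a problem of Seb\H{o} \cite{Sebo} on simplicial cones.

The results we know of in arbitrary dimension are about dilations of general lattice polytopes. Bruns and Gubeladze \cite{BG02} found a number $c_d$ such that $kP$ has a unimodular cover for every lattice $d$-polytope $P$ and every $k\ge c_d$. Work of von Thaden \cite{vT} made $c_d$ polynomial in $d$, and Oertel and Wengiel \cite{OW} have just shown that one can take $c_d=2d$. For general polytopes one cannot go below $d-1$. For parallelepipeds, in contrast, the factor two is enough in all dimensions. The \emph{length} of a lattice segment is its number of lattice points minus one, and segments of length one are \emph{primitive}. In Section~\ref{sec:parallelepipeds} we prove:

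\begin{theorem}
\label{thm:main}
In every dimension, a lattice parallelepiped without primitive edges has a unimodular cover.
\end{theorem}

This extends to \emph{lattice zonotopes}, the Minkowski sums of lattice segments:

\begin{corollary}
\label{coro:zonotopes}
A lattice zonotope without primitive edges has a unimodular cover. In particular, $kZ$ has one for every lattice zonotope $Z$ and every integer $k\ge2$.
\end{corollary}

Combining our method with the three-dimensional argument of \cite{CS}, we can allow primitive edges in two directions. The price is a larger constant, still independent of the dimension, which we have not optimized.

\begin{theorem}
\label{thm:primitive}
Let $P$ be a lattice $d$-parallelepiped whose edges have length at least $20$ in at least $d-2$ of its $d$ edge directions. Then $P$ has a unimodular cover.
\end{theorem}

These results do not answer Question~\ref{q:CS} in full. They say nothing, for instance, about a $4$-dimensional parallelepiped with all edges primitive.

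\medskip
The second family studied in \cite{CS} is that of \emph{Cayley sums}
\[
\cayley(P,Q):=\conv(P\times\{0\}\cup Q\times\{1\})\subset\R^{d+1}
\]
of lattice polytopes $P,Q\subset\R^d$ such that $P$ is a \emph{weak Minkowski summand} of $Q$, meaning that its normal fan is refined by that of $Q$. By \cite[Theorem 1.6]{CS} they have unimodular covers when $d=2$. Section~\ref{sec:cayley} contains a counterpart for every $d$:

\begin{theorem}
\label{thm:cayley}
Let $P,Q\subset\R^d$ be lattice zonotopes without primitive edges, with $Q$ full-dimensional and $P$ a weak Minkowski summand of $Q$. Then $\cayley(P,Q)$ has a unimodular cover.
\end{theorem}

As in \cite[Corollary 1.8]{CS}, dilating removes the condition on normal fans:

\begin{corollary}
\label{coro:cayley}
Let $P,Q\subset\R^d$ be lattice zonotopes without primitive edges, with $P+Q$ full-dimensional. Then $k\cayley(P,Q)$ has a unimodular cover for every integer $k\ge2$.
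\end{corollary}

The proofs in \cite{OW}, and \cite[Lemma 5.1]{BG02} before them, project along one edge and lift a whole simplex or cone. We project onto a plane, lift a single vertex, and look for the other vertices in a hyperplane section. The section is again a parallelepiped, but only one of its facets needs to be a lattice polytope. Two auxiliary steps in the proof of Theorem~\ref{thm:primitive} follow \cite{OW}, and are marked where they occur.

\section{Parallelepipeds}
\label{sec:parallelepipeds}

We keep the polytope in standard position and let the lattice vary. Our induction runs over the following class. For a positive integer $M$ we put $h(M):=\lfloor M/2\rfloor+1$, so that
\[
h(M)\le M\qquad\text{and}\qquad 2h(M)-2\le M<2h(M).
\]

\begin{definition}
Use coordinates $(t,y_1,\dots,y_n)$ in $\R^{n+1}$, $n\ge 0$. A \emph{based box} is a box
\[
B=[0,M]\times[0,L_1]\times\dots\times[0,L_n],\qquad M,L_i\in\Z_{>0},
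\]
together with a full-rank lattice $\Lambda\supset\{0\}\times\Z^n$ such that $t(\Lambda)=\Z$. Its \emph{base} is the facet $t=0$. For a point $x=(t,y_1,\dots,y_n)$ we write
\[
\hgt(x):=t/h(M),\qquad \delta_i(x):=\min\{y_i,L_i-y_i\}.
\]
We call $\hgt(x)$ the \emph{height} of $x$. For $0\le\rho<1$, we say that $x$ is \emph{$\rho$-low} if
\[
0\le\hgt(x)\le\min\{\rho,\delta_1(x),\dots,\delta_n(x)\},
\]
and that it is \emph{covered} if it lies in a unimodular $(n+1)$-simplex contained in $B$.
\end{definition}

The reflection $y_i\mapsto L_i-y_i$, applied to both $B$ and $\Lambda$, produces another based box. So does, for $I\subset[n]$, the projection $\pi_I$ that keeps $t$ and the $y_i$ with $i\in I$; here $\pi_I(\Lambda)$ is a lattice because $\ker\pi_I$ is spanned by lattice vectors. Since $\{0\}\times\Z^n\subset\Lambda$, a point of $\pi_I(\Lambda)$ can be lifted to $\Lambda$ with each forgotten coordinate in any prescribed closed interval of length one.

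\begin{definition}
A \emph{frame} of a based box $B\subset\R^{n+1}$ consists of a point $o\in B\cap(\{0\}\times\Z^n)$, lattice points $p_1,\dots,p_n\in B$, a vector $w$ and a positive integer $m$, such that $o+mw\in B$ and $p_1-o,\dots,p_n-o,w$ is a basis of $\Lambda$. The frame \emph{captures} $x$ if
\[
x=o+\sum_j\mu_j(p_j-o)+\nu\,h(m)w\qquad\text{with }\mu_j,\nu\ge0.
\]
We then write $\mu:=\sum_j\mu_j$ and call $\mu+\nu$ the \emph{weight} of $x$.
\end{definition}

A frame in a projection lets us lower the dimension:

\begin{lemma}
\label{lemma:descent}
Let $B$ be a based box, $x\in B$ and $\emptyset\ne I\subset[n]$. Suppose that a frame of $\pi_I(B)$ captures $\pi_I(x)$ with weight $\mu+\nu\le\rho<1$. Lift each $p_j$ to a lattice point $\tilde p_j\in B$, and let
\[
B':=B\cap\pi_I^{-1}([o,o+mw]),\qquad x':=\frac{x-\sum_j\mu_j\tilde p_j}{1-\mu}.
\]
\begin{enumerate}
\item $B'$, with the lattice points of its affine span, is a based box. Its coordinates are $t'$ and the $y_i$ with $i\notin I$, where $t'$ is defined by $\pi_I=o+t'w$.
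\item The point $x'$ lies in that span and has height $\nu/(1-\mu)\le\rho$. It is $\rho$-low if
\begin{equation}
\label{eq:lift}
\nu\le y_i(x)-\sum_j\mu_j\,y_i(\tilde p_j)\le(1-\mu)L_i-\nu\qquad\text{for all }i\notin I.
\end{equation}
\item If $x'$ is covered in $B'$ then $x$ is covered in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The origin of the new coordinates and the unit vectors of the $y_i$, $i\notin I$, belong to $\{0\}\times\Z^n\subset\Lambda$. Since $w$ is primitive in $\pi_I(\Lambda)$, the values of $t'$ on lattice points are exactly the integers. As $B'=[0,m]\times\prod_{i\notin I}[0,L_i]$, this proves (1).

For (2), we have $\pi_I(x')=o+\frac{\nu}{1-\mu}h(m)w$ and $\nu\le\rho-\mu\le\rho(1-\mu)$. Dividing \eqref{eq:lift} by $1-\mu$ gives $\hgt(x')\le\delta_i(x')$.

For (3), let $\sigma'\subset B'$ be a unimodular simplex containing $x'$. The vectors from a vertex of $\sigma'$ to the $\tilde p_j$ map to a basis of $\pi_I(\Lambda)/\Z w$, which is the quotient of $\Lambda$ by the sublattice parallel to $B'$. So $\sigma'$ and the $\tilde p_j$ span a unimodular simplex, and it contains $x$.
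\end{proof}

For \eqref{eq:lift} to be solvable, the weight should not exceed the distance from $x$ to the remaining facets. The next lemma provides such frames. Its bounds have no loss, which is why we can apply it any number of times. It is proved in Section~\ref{sec:the_lemma}.

\begin{lemma}
\label{lemma:planar}
Let $x=(t,y)$ be a point in a based box $[0,M]\times[0,L]$.
\begin{enumerate}
\item If $\beta\in[2,L]$ is a real number and $\hgt(x)\le2y/\beta$, then some frame captures $x$ with weight at most $2y/\beta$.
\item If $L=2$, $\frac23\le y\le\frac43$ and $\hgt(x)\le\frac23$, then some frame captures $x$ with weight at most $\frac23$.
\end{enumerate}
\end{lemma}

For $L=2$, part (1), its mirror image and part (2) together say the following: if $\rho=\min\{\frac23,y,2-y\}$ and $\hgt(x)\le\rho$, then $x$ is captured with weight at most $\rho$.

\begin{proposition}
\label{prop:low}
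In a based box with $L_1=\dots=L_n=2$, every $\frac23$-low point is covered.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the box is a lattice segment containing the point. Let $n\ge1$, let $x=(t,y_1,\dots,y_n)$ be $\frac23$-low, and assume that $\delta_1(x)$ is the smallest of the $\delta_i(x)$. By Lemma~\ref{lemma:planar}, a frame $(o,p,w,m)$ captures $(t,y_1)$ with weight
\[
\mu+\nu\le\min\{\tfrac23,\delta_1(x),\dots,\delta_n(x)\}.
\]
For $i\ge2$ consider the interval
\begin{equation}
\label{eq:interval}
A_i:=\{c\in\R:\ \nu\le y_i-\mu c\le2-2\mu-\nu\}.
\end{equation}
It contains $c=1$, because $\mu+\nu\le\delta_i(x)$. It is the whole line if $\mu=0$, and otherwise it has length $2(1-\mu-\nu)/\mu\ge1$, because $\mu+\nu\le\frac23$. Therefore $A_i\cap[0,2]$ has length at least one, and $p$ has a lift $\tilde p\in B\cap\Lambda$ with $y_i(\tilde p)\in A_i$ for all $i\ge2$. This is condition \eqref{eq:lift} for $I=\{1\}$, so Lemma~\ref{lemma:descent} and the inductive hypothesis show that $x$ is covered.
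\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A parallelepiped without primitive edges is a union of lattice parallelepipeds with all edges of length two. After an affine change of coordinates, each of these is $C=[0,2]^d$ with a lattice $\Lambda_0\supset\Z^d$. Now $C$ is the base of the based box $[0,1]\times C$ with lattice $\Z\times\Lambda_0$, and all points of the base are $\frac23$-low. By Proposition~\ref{prop:low}, $C$ is a union of faces of unimodular simplices. There are finitely many such faces, so those of dimension $d$ already cover $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:zonotopes}]
We may assume that $Z=\sum_i[0,b_ig_i]$ is full-dimensional in $\R^d$, where the $g_i$ are primitive and pairwise non-parallel. The $b_i$ are edge lengths, so $b_i\ge2$. Given $x\in Z$, take a vertex $c$ of the polytope
\[
\Big\{c\in\prod_i[0,b_i]:\ \sum_ic_ig_i=x\Big\}.
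\]
The $g_i$ with $0<c_i<b_i$ are linearly independent, and we extend them to a basis $(g_i)_{i\in I}$ of $\R^d$. Then $x$ lies in $\sum_{i\notin I}c_ig_i+\sum_{i\in I}[0,b_ig_i]\subset Z$, a lattice parallelepiped to which Theorem~\ref{thm:main} applies.
\end{proof}

We next allow primitive edges. The first part of the following lemma is due to Codenotti and Santos. They state it for lattice parallelepipeds, so we recall their argument to show that the vertices of the box play no role.

\begin{lemma}
\label{lemma:small}
Let $B$ be a based box with $n\le2$ and all $L_i=1$, and let $x$ be $\rho$-low for some $\rho<1$. Then $x$ is covered. Moreover, some frame captures $x$ with weight at most $\hgt(x)+2\sum_iy_i(x)$.
\end{lemma}

\begin{proof}
Let $K=\conv(B\cap\Lambda)$, and let $q\in K$ be a lattice point of height one. Since $x$ is low, it lies in the convex hull of $q$ and the base. So $x\in K$.

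We check that $K$ has a unimodular cover, which is clear for $n\le1$. For $n=2$, let $T=\conv(v_1,\dots,v_4)\subset K$ be a lattice tetrahedron of least volume containing a given point of $K$. Its only lattice points are its vertices. Suppose it is not unimodular. Move the origin to its barycenter and put $T_i=\conv(-v_i,\,v_j:j\ne i)$. By \cite[Lemma 2.2]{CS}, each $T_i$ contains a lattice point that is not a vertex of $T$. If $f$ is linear, $f(-v_i)$ can only fall outside $f(T)$ when $|f(v_i)|>|f(v_j)|$ for all $j\neq i$. Hence each of the three pairs of opposite facets of $B$ cuts off at most one of the points $-v_i$, and some $T_i$ lies in $B$. Its additional lattice point has all barycentric coordinates with respect to $T$ smaller than one. Exchanging it for a suitable vertex of $T$ gives a smaller tetrahedron containing the given point, a contradiction.

For the second part we argue as in \cite[Lemma 3.1]{OW}. The simplices of the cover that contain the vertex $0$ of $K$ show that $x$ lies in a cone generated by a lattice basis contained in $B$. Choose such a cone minimal under inclusion. At most one generator lies in $\frac12B$: the sum of two would lie in $B$ and split the cone into two smaller ones of the same kind. Name the generators $p_1,\dots,p_n,w$ so that no $p_j$ is in $\frac12B$, and let $m$ be the largest integer with $mw\in B$. With $o=0$, this is a frame. The $p_j$ and $h(m)w$ are lattice points of $B\setminus\frac12B$, so the linear functional $\hgt+2\sum_iy_i$ is at least one on each of them. This gives the bound on the weight.
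\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
As in the proof of Theorem~\ref{thm:main}, it suffices to show that every $\frac9{10}$-low point $x$ is covered in a based box with all $L_i\in\{1,20\}$ and at most two $L_i$ equal to $1$. We use induction on $n$. Call $y_i$ \emph{short} if $L_i=1$ and \emph{long} otherwise. After reflections, $y_i(x)=\delta_i(x)$ for all $i$. By Lemma~\ref{lemma:small} we may assume that there is a long coordinate.

If a long coordinate has $y_i(x)\ge1$, we proceed as in \cite[Lemma 4.1]{OW}. Forget $y_i$ and take, by induction, a unimodular simplex containing the image of $x$. Each of its vertices has a lowest lift to $B\cap\Lambda$, with $y_i<1$, and a highest one, with $y_i>19$. Pass from the lowest lifts to the highest by repeatedly moving one vertex to the next lattice point above it. Each move sweeps out a unimodular simplex, and one of them contains $x$.

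So assume that all long coordinates of $x$ are less than one, and let $\eta$ be the smallest. Let $\delta$ be the minimum of $\frac9{10}$ and the short coordinates of $x$. Then $\hgt(x)\le\min\{\eta,\delta\}$. We choose $I$ and a frame capturing $\pi_I(x)$ as follows.
\begin{itemize}
\item If $\eta\le10\delta$, let $I$ consist of a long coordinate equal to $\eta$. Apply Lemma~\ref{lemma:planar}(1) with $\beta=2$ if $\eta\le\delta$, and with $\beta=2\eta/\delta$ otherwise. The weight is at most $\min\{\eta,\delta\}$.
\item If $\eta>10\delta$, then $\delta<\frac1{10}$ and some short coordinate, say $y_1$, equals $\delta$. If a second short coordinate, say $y_2$, is less than $3\delta$, take $I=\{1,2\}$. Otherwise take $I=\{1\}$. Lemma~\ref{lemma:small} gives weight at most $9\delta$ and $3\delta$, respectively.
\end{itemize}
In all cases $\mu+\nu\le\frac9{10}$, and $\mu+\nu\le\delta_i(x)$ for every $i\notin I$. Lift the $p_j$ with all forgotten coordinates in $[0,1]$. The middle term of \eqref{eq:lift} then lies between $y_i(x)-\mu\ge\nu$ and $y_i(x)$. For a short coordinate, $y_i(x)\le1-\mu-\nu$. For a long one, $y_i(x)<1\le20(1-\mu)-\nu$. So \eqref{eq:lift} holds, and Lemma~\ref{lemma:descent} completes the induction.
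\end{proof}

The obstacle to answering Question~\ref{q:CS} in the same way is that primitive edges can force the weight above the distance to the boundary:

\begin{example}
Let $B=[0,2]\times[0,1]$, with the lattice generated by $(0,1)$ and $u=(1,\frac23)$. For small $\varepsilon>0$, the point $x=\varepsilon u$ has height $\varepsilon/2$ and $\delta_1(x)=2\varepsilon/3$. The vector $u$ is not a sum of two non-zero lattice points of the quadrant, so it is a basis vector in any frame with $o=0$ capturing $x$. Since $2u\notin B$, the weight is $\varepsilon>\delta_1(x)$. Frames with $o=(0,1)$ give weight at least $1-\delta_1(x)$.
\end{example}

\section{Cayley sums}
\label{sec:cayley}

Let us call two lattice simplices $\sigma$ and $\tau$ \emph{complementary} if the edge vectors at a vertex of $\sigma$, together with those at a vertex of $\tau$, are a basis of the lattice. This is the same as $\cayley(\tau,\sigma)$ being a full-dimensional unimodular simplex. The essential case of Theorem~\ref{thm:cayley} is the Cayley sum of a parallelepiped and one of its faces, and for it we need a mixed version of Proposition~\ref{prop:low}. We denote by $e_i$ the unit vector of the coordinate $y_i$.

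\begin{proposition}
\label{prop:mixed}
Let $B$ be a based box with all $L_i=2$, let $J\subset[n]$, $F=\sum_{i\in J}[0,2e_i]$ and $r>0$. Put $\ell_i=2+2r$ for $i\in J$ and $\ell_i=2$ otherwise. Suppose that $x=(t,y_1,\dots,y_n)$ satisfies
\[
0\le\hgt(x)\le\rho:=\min\big(\{\tfrac23\}\cup\{y_i,\ \ell_i-y_i: i\in[n]\}\big).
\]
Then $x\in\sigma+r\tau$ for some complementary lattice simplices $\sigma\subset B$ and $\tau\subset F$.
\end{proposition}

\begin{proof}
We use induction on $n$. Say that an index $i$ is \emph{usable} if there is a $k\in\{0,1,2\}$, with $k=0$ when $i\notin J$, such that $y:=y_i-rk$ satisfies $\min\{\frac23,y,2-y\}=\rho$.

Suppose first that some index, say $1$, is usable. By Lemma~\ref{lemma:planar}, a frame $(o,p,w,m)$ captures $(t,y_1-rk)$ with weight $\mu+\nu\le\rho$. The argument given for \eqref{eq:interval}, with $\ell_i-2\mu-\nu$ as the upper bound, yields a lift $\tilde p\in B\cap\Lambda$ such that
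\[
\nu\le y_i-\mu\,y_i(\tilde p)\le\ell_i-2\mu-\nu\qquad\text{for all }i\ge2.
\]
Let $B'$ be as in Lemma~\ref{lemma:descent}, and put
\[
x'=\frac{x-rke_1-\mu\tilde p}{1-\mu},\qquad r'=\frac r{1-\mu},\qquad J'=J\setminus\{1\}.
\]
Since $(\ell_i-2\mu)/(1-\mu)$ equals $2+2r'$ for $i\in J$ and $2$ otherwise, these data satisfy the hypothesis in $B'$. Hence $x'\in\sigma'+r'\tau'$, where $\sigma'\subset B'$ and $\tau'\subset\sum_{i\in J'}[0,2e_i]$ are complementary for the lattice parallel to $B'$. The point $\tilde p$ is at lattice distance one from $B'$, so we can take $\sigma=\conv(\sigma',\tilde p)$ and $\tau=\tau'+ke_1$.

Suppose now that no index is usable, which includes the case $n=0$. Then $\rho=\frac23$, since otherwise an index attaining the minimum is usable. It follows that $J=[n]$, and that each $y_i$ lies in one of the open intervals
\[
\big(\tfrac43,\ \tfrac23+r\big)\qquad\text{or}\qquad\big(\tfrac43+r,\ \tfrac23+2r\big).
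\]
In particular $r>\frac23$ if $n\geq 1$. Take an integer $j$ with $0\le j\le t\le j+1\le M$. Let $\sigma$ be a lattice segment whose endpoints have first coordinates $j$ and $j+1$. We choose both with coordinate $y_i$ in $[0,1]$ if $y_i(x)$ lies in the first interval, and in $[1,2]$ otherwise. If $c$ is the point of $\sigma$ with first coordinate $t$, then $y_i(x-c)\in[0,2r]$ for every $i$. That is, $x-c\in rF$. Here $F$ is the whole base, so by Theorem~\ref{thm:main} there is a unimodular $n$-simplex $\tau\subset F$ with $x-c\in r\tau$. It is complementary to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Translating $P$ or $Q$ by a lattice vector changes their Cayley sum by a unimodular map. Every edge of $P$ is parallel to one of $Q$, so we can write $P=\sum_i[0,a_ig_i]$ and $Q=\sum_i[0,b_ig_i]$ with $g_i$ primitive, $b_i\ge2$, and $a_i=0$ or $a_i\ge2$. As there are finitely many lattice simplices in $\cayley(P,Q)$, it is enough to find, for each point $(x,\lambda)$ in it with $0<\lambda<1$, a unimodular simplex of any dimension that contains the point and lies in $\cayley(P,Q)$.

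Choosing a vertex as in the proof of Corollary~\ref{coro:zonotopes}, we get
\[
x=\sum_i\big((1-\lambda)a_i'+\lambda b_i'\big)g_i,\qquad a_i'\in[0,a_i],\quad b_i'\in[0,b_i],
\]
with $(a_i',b_i')$ equal to $(0,0)$ or $(a_i,b_i)$ outside an index set $I$ for which $(g_i)_{i\in I}$ is a basis of $\R^d$. For $i\in I$, enclose $b_i'$ in an integer subinterval of $[0,b_i]$ of length two, and do the same for $a_i'$ if $a_i\ne0$. This reduces the problem to $\cayley(F,C)$, where $C=[0,2]^d$ carries a lattice $\Lambda_0\supset\Z^d$ and $F$ is a face of $C$ containing the origin.

Apply Proposition~\ref{prop:mixed} to $B=[0,1]\times C$ with lattice $\Z\times\Lambda_0$, to $r=(1-\lambda)/\lambda$, and to the point $(0,x/\lambda)$. It gives a unimodular simplex $\cayley(\tau,\sigma)\subset\cayley(\{0\}\times F,B)$ containing $(0,x,\lambda)$. Its face in the hyperplane $t=0$ is the simplex we want.
\end{proof}

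\begin{proof}[Proof of Corollary~\ref{coro:cayley}]
The integer levels cut $k\cayley(P,Q)$ into translates of the Cayley sums $\cayley(Z_j,Z_{j+1})$, where $Z_j=(k-j)P+jQ$. No $Z_j$ has a primitive edge. For $0<j<k$ the zonotope $Z_j$ has the normal fan of $P+Q$, which refines the fans of all the others. Since $k\ge2$, Theorem~\ref{thm:cayley} applies to every piece.
\end{proof}

\section{Proof of Lemma \ref{lemma:planar}}
\label{sec:the_lemma}

In this section subscripts denote the two coordinates of a point. Let $\Gamma$ be the lattice and $H=h(M)$. Since $e:=(0,1)\in\Gamma$ and the first coordinates of $\Gamma$ form $\Z$, the determinant $D$ of $\Gamma$ is the reciprocal of a positive integer. We look for frames with $o=0$ in a rectangle
\[
R=[0,M]\times[-\alpha,\beta],\qquad\text{where either }\alpha=0,\ \beta\ge2,\quad\text{or}\quad\alpha=\beta=1.
\]
The second choice corresponds to frames of $[0,M]\times[0,2]$ with $o=e$.

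For a primitive lattice vector $w\in R$, let $m$ be the largest integer with $mw\in R$, and put $\hat w:=h(m)w$. This is the first positive multiple of $w$ outside $\frac12R$, and it lies in $R$. A lattice point $c\in R\setminus\frac12R$ is called \emph{east} if $c_1\ge H$. If it is not east then $c_1\le H-1\le M/2$, and we call it \emph{north} or \emph{south} according to whether $c_2>\beta/2$ or $c_2<-\alpha/2$.

Consider the rays from the origin through the non-zero lattice points of $R$. A \emph{Farey pair} $(u,v)$ consists of the primitive vectors on two consecutive rays, in counterclockwise order. They are linearly independent, because $R$ has lattice points off the vertical axis. The triangle $\conv(0,u,v)$ has no further lattice points, so $u,v$ is a basis and
\[
\det(u,v)=u_1v_2-u_2v_1=D\le1.
\]
Moreover $u+v\notin R$. Thus $u$ and $v$ are not both in $\frac12R$, that is, $\hat u=u$ or $\hat v=v$. Taking such a vector as $p$ and the other one as $w$, we obtain a frame that captures each point $z=\xi\hat u+\zeta\hat v$, $\xi,\zeta\ge0$, with weight $\xi+\zeta$. In particular, this weight is at most $f(z)$ whenever $f$ is a linear functional with $f(\hat u),f(\hat v)\ge1$.

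We will use twice the following observation, which follows from $u_1\le M$ and $M\ge2H-2\ge2jv_1$:
\begin{equation}
\label{eq:long}
\hat v=jv\text{ north and }u_1+v_1>M\quad\Longrightarrow\quad v_1\ge1\text{ and }u_1\ge(2j-1)v_1+1.
\end{equation}

\begin{claim}
\label{claim:sign}
If $\hat v$ is north then $u_2>0$. If $\hat u$ is south then $v_2<0$.
\end{claim}

\begin{proof}
Let $\hat v=jv$ be north and suppose $u_2\le0$. Then $u_2+v_2\in[-\alpha,\beta]$, so $u+v\notin R$ forces $u_1+v_1>M$. By \eqref{eq:long}, $u_1\ge2j$. Hence $D\ge u_1v_2\ge2\hat v_2>\beta\ge1$, which is impossible. South points only exist for $\alpha=\beta=1$, and then the second statement is the mirror image of the first.
\end{proof}

We say that a Farey pair is \emph{exceptional} if $\hat v$ is north, $\hat u$ is east, and $\hat u_2<\beta/2$.

\begin{claim}
\label{claim:weight}
A point $z$ with $z_2\ge0$ in the cone of a non-exceptional Farey pair has weight at most $\max\{z_1/H,\,2z_2/\beta\}$.
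\end{claim}

\begin{proof}
We may assume $z\ne0$. Then $v_2\ge0$, so by Claim~\ref{claim:sign} neither $\hat u$ nor $\hat v$ is south. If both are east, the weight is at most $z_1/H$. Otherwise we have $\hat u_2,\hat v_2\ge\beta/2$, and the weight is at most $2z_2/\beta$. Indeed, for $\hat v$ north this holds because the pair is not exceptional. For $\hat u$ north and $\hat v$ east it holds because $\hat v$ has both larger slope and larger first coordinate than $\hat u$.
\end{proof}

\begin{claim}
\label{claim:exceptional}
If $(u,v)$ is exceptional then $\alpha=\beta=D=1$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\hat u=u$ and $\hat v=jv$, with $\hat v_1=H-1\ge1$ and $\hat u_1-\hat v_1\ge2j-1$.
\item[(b)] $u_1=1$, or $u_1=2$ and $M\ge4$.
\item[(c)] $\hat u=u$ and $\hat v=jv$, with $j\ge2$, $v_1=1$ and $u_1=M$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $\hat v_1<H\le\hat u_1$ and, by Claim~\ref{claim:sign}, $0<\hat u_2<\beta/2<\hat v_2$. In each of the three cases below we obtain a bound that implies $D>\beta/2$. This excludes $\beta\ge2$, and for $\beta=1$ it leaves only $D=1$.

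\emph{Case $\hat u=u$, $\hat v=v$.} Here $D>\frac\beta2(u_1-v_1)$. With $\beta=D=1$ this gives $u_1=H$ and $v_1=H-1$. So (a) holds if $H\ge2$, and (b) holds if $H=1$.

\emph{Case $\hat u=ju$ with $j\ge2$, $\hat v=v$.} Both $u_1$ and $v_1$ are at most $M/2$, so $u+v\notin R$ forces $v_2>\beta-u_2$. Using $v_1\le ju_1-1$ and $u_2<\beta/(2j)$, we get
\[
D>u_1(\beta-u_2)-u_2(ju_1-1)>\frac\beta2\cdot\frac{(j-1)u_1+1}{j}.
\]
With $\beta=D=1$ this gives $u_1\le2$. Since $u_1\le M/2$, (b) holds.

\emph{Case $\hat u=u$, $\hat v=jv$ with $j\ge2$.} Both $u_2$ and $v_2$ lie in $[0,\beta/2]$, so $u_1+v_1>M$. By \eqref{eq:long},
\[
D>\frac\beta2\Big(\frac{u_1}j-v_1\Big)\ge\frac\beta2\cdot\frac{(j-1)v_1+1}{j}.
\]
With $\beta=D=1$ this gives $v_1\in\{1,2\}$. If $v_1=1$ then (c) holds. If $v_1=2$, the first inequality gives $u_1\le4j-1$, while $u_1\ge M-1\ge2H-3$. Hence $\hat v_1=2j=H-1$. Also $u_1\geq 4j-1$ by \eqref{eq:long}, so (a) holds.
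\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:planar}]
For part (1) take $R=[0,M]\times[0,\beta]$. It contains $e$ and a lattice point $(H,c)$ with $0\le c<1$. Since $t/H\le y$, the point $x$ lies in the cone they span, hence in the cone of a Farey pair. Claims~\ref{claim:weight} and~\ref{claim:exceptional} give the result.

For part (2) we may assume, after a reflection, that $y\ge1$. Take $R=[0,M]\times[-1,1]$ and $z=x-e$, so that
\[
0\le z_1\le\tfrac23H,\qquad0\le z_2\le\tfrac13.
\]
Write $z=\xi\hat u+\zeta\hat v$ with $\xi,\zeta\ge0$ for a Farey pair $(u,v)$. We are done unless $\xi+\zeta>\frac23$, so assume this. By Claim~\ref{claim:weight} the pair is exceptional.

We show that a frame at the upper left corner of $R$ works instead. The map $(c_1,c_2)\mapsto(c_1,1-c_2)$ sends this corner to the origin, $R$ to $R^*=[0,M]\times[0,2]$, $\Gamma$ to a lattice $\Gamma^*$, and $z$ to $z^*=(z_1,1-z_2)$. As in part (1), $z^*$ lies in the cone of a Farey pair $(u^*,v^*)$ of $R^*$. Let $a=\widehat{u^*}$ and $b=\widehat{v^*}$, computed in $R^*$. Each of them is east or north in $R^*$. If both are east, the weight of $z^*$ is at most $z_1/H\le\frac23$, as desired. We go through the alternatives of Claim~\ref{claim:exceptional}.

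\smallskip
\emph{Alternative (a).} The image of $2\hat v-2e$ is the lattice point $c=(2H-2,\,3-2\hat v_2)$. It lies in $R^*$ and its slope $s=c_2/c_1$ is less than $1/(H-1)$, because $\frac12<\hat v_2\le1$. So all north points of $R^*$ lie strictly above the ray through $c$. Consider the functional $f(q)=q_2+sq_1$. Since $\det(\hat u,\hat v)=j$,
\[
f(\hat v)=\frac32,\qquad f(\hat u)=\frac{3\hat u_1-2j}{2\hat v_1}\ge\frac32.
\]
Hence $f(z)\ge\frac32(\xi+\zeta)>1$, which says that $z^*$ lies strictly below the ray through $c$. As $(u^*,v^*)$ is a Farey pair, $a$ and $b$ lie on or below that ray. So both are east.

\smallskip
\emph{Alternatives (b) and (c).} Write $(k,\theta)$ for $u$ in alternative (b) and for $v$ in alternative (c). Then $k\in\{1,2\}$ and $\theta>0$. Since $D=1$, the functional $g(q)=kq_2+\theta q_1$ maps $\Gamma^*$ onto $\Z$, with kernel generated by $(k,-\theta)$. We first check that
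\begin{equation}
\label{eq:g}
g(z^*)\le\tfrac23(k+1)\qquad\text{and}\qquad\theta(H+k-1)\le k+1.
\end{equation}
In (b) we have $g(z^*)=k-\det(u,z)\le k$ and $\theta H\le\theta\hat u_1=k\hat u_2<k/2$, and both inequalities follow. In (c) we have $\theta H\le\theta M=1+u_2<2$ and $g(z^*)=1+\xi$. Moreover $M-j\ge2H-2-j\ge2(H-j)>0$, so
\[
\tfrac23H\ge z_1=\xi(M-j)+(\xi+\zeta)j>2\xi(H-j)+\tfrac23j.
\]
This gives $\xi<\frac13$, and \eqref{eq:g} is proved.

If $g(a),g(b)\ge k+1$, the weight of $z^*$ is at most $\frac23$ by \eqref{eq:g}. North points of $R^*$ have $g>k$, hence $g\ge k+1$. So it only remains to rule out that one of $a,b$ is north and the other is east with $g\le k$.

Take $c\in\Gamma^*$ with $g(c)=k+1$ and $H\le c_1\le H+k-1$. If $k=2$ then $M\ge4$, so $H\ge3$ and $H+1\le M$. Thus, for both values of $k$, we have $c_1\le M$ and $(k+1)/c_1>k/H$. By \eqref{eq:g}, also $0\le c_2\le2$, so $c\in R^*$. Now the ratio $g(q)/q_1$ increases with the slope of $q$. At $c$ it is larger than at any east point with $g\le k$, and smaller than at any north point (where it may be infinite). So $c$ would lie in the interior of the cone spanned by $a$ and $b$, which cannot happen for a Farey pair.
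\end{proof}

\end{document}
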